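\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf The fat minor conjecture holds for doubling graphs\\ and graphs of subquadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

\begin{abstract}
Georgakopoulos and Papasoglu conjectured that every graph with no $K$-fat $H$ minor is quasi-isometric to an $H$-minor-free graph. This is false in general, and is known to be true only for a few families of graphs $H$. We prove the conjecture for every $H$ when the host graph is doubling or has subquadratic growth. Both results follow from a theorem that does not mention $H$. If, for some $R\geq 200K$, no ball of radius $20R$ contains more than $R/(200K)$ vertices that are pairwise at distance greater than $R$, then the graph is quasi-isometric to one of its own $K$-fat minors, by a map that follows the model. For this conclusion the hypothesis is best possible up to a constant factor. For doubling graphs, we also show that the multiplicative distortion in the conjecture can be made arbitrarily close to $1$.
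\end{abstract}

\section{Introduction}

A quasi-isometry preserves distances up to bounded multiplicative and additive errors. For $c\geq 1$, a map $\phi:V(G)\to V(S)$ is a \defn{$c$-quasi-isometry} from a graph $G$ to a graph $S$ if:
\begin{enumerate}
\item $\dist_G(u,v)\leq c\dist_S(\phi(u),\phi(v))+c$ and $\dist_S(\phi(u),\phi(v))\leq c\dist_G(u,v)+c$ for all $u,v\in V(G)$, and
\item every vertex of $S$ is within distance $c$ of the image of $\phi$.
\end{enumerate}
If such a map exists, then $G$ is \defn{$c$-quasi-isometric} to $S$.

Which graphs are quasi-isometric to the members of a given minor-closed class? For bounded treewidth, Nguyen, Scott, and Seymour~\cite{NSStw} and Hickingbotham~\cite{Hick} answered this question using tree-decompositions whose bags are covered by few balls. Distel~\cite{Distel} gave a second answer, using partitions.

\begin{theorem}[\cite{Distel}]\label{distel}
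If $G$ is $c$-quasi-isometric to a graph of treewidth at most $k$, then $V(G)$ can be partitioned into nonempty sets of weak diameter at most $4(k+1)c^2+c$ such that the quotient graph has treewidth at most $k$.
\end{theorem}

Both answers describe the graphs that have such a quasi-isometry. Neither says what a graph must contain when it has none. The natural obstructions are fat minors. For an integer $K\geq 1$, a \defn{$K$-fat model} of a graph $H$ in $G$ consists of connected subgraphs $V_x$ for $x\in V(H)$ (the \defn{branch sets}) and paths $P_e$ for $e\in E(H)$ (the \defn{branch paths}) such that:
\begin{enumerate}
\item for each edge $xy$, the path $P_{xy}$ has one end in $V_x$, the other end in $V_y$, and no internal vertex in $V_x\cup V_y$, and
\item any two of these subgraphs are at distance at least $K$ in $G$, unless they are $V_x$ and $P_e$ for an end $x$ of $e$.
\end{enumerate}
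If such a model exists, then $H$ is a \defn{$K$-fat minor} of $G$.

A graph that is $c$-quasi-isometric to an $H$-minor-free graph has no $K$-fat $H$ minor once $K$ is large in terms of $c$. The \defn{fat minor conjecture} of Georgakopoulos and Papasoglu~\cite{GP} asserts the converse: every graph with no $K$-fat $H$ minor is $c$-quasi-isometric to an $H$-minor-free graph, where $c$ depends only on $H$ and $K$. The cases in which it is known include $K_3$~\cite{Manning}, stars~\cite{GP}, $K_{2,3}$~\cite{Chepoi,FP}, $K_4$~\cite{AJKW}, $K_{2,t}$~\cite{ADGK2t}, and disjoint unions of triangles~\cite{ABBD}.

However, Davies, Hickingbotham, Illingworth, and McCarty~\cite{DHIM} disproved the conjecture. It fails already for $K_6$, $K_{4,4}$ and $K_{2,2,2}$~\cite{ADGsmall}. Albrechtsen and Davies~\cite{AD} showed that excluding a fat grid does not even give a quasi-isometry to a graph of bounded treewidth. So a positive result for all $H$ has to restrict $G$. Albrechtsen and Hamann~\cite{AH} and MacManus~\cite{Mac} obtained results in this direction for highly symmetric graphs, such as Cayley graphs of finitely presented groups.

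In this paper, we prove the conjecture for every $H$ under purely metric assumptions on $G$. A graph is \defn{$\lambda$-doubling} if, for each real $r\geq 1$, every ball of radius $2r$ is contained in the union of $\lambda$ balls of radius $r$. Examples include graphs whose balls of radius $r$ all have size $\Theta(r^{\alpha})$, such as the graphs approximating the Sierpi\'nski carpet. Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{ACKPPR} used this assumption to relate coarse separators to coarse tree-decompositions.

\begin{theorem}\label{doublingMain}
For each $\lambda$ there exists $C$ such that, for every graph $H$ and every $K\geq 1$, every $\lambda$-doubling graph with no $K$-fat $H$ minor is $CK$-quasi-isometric to an $H$-minor-free graph.
\end{theorem}

Here $C$ does not depend on $H$, and both graphs may be infinite. Our second result applies to graphs that can be far from doubling.

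\begin{theorem}\label{growthMain}
Let $\mathcal{G}$ be a class of graphs such that one of the following holds.
\begin{enumerate}
\item There is a function $b$ with $\liminf_{r\to\infty}b(r)/r^2=0$ such that, in each member of $\mathcal{G}$, every ball of radius $r$ has at most $b(r)$ vertices.
\item There are constants $a,a',\alpha,\beta>0$ with $\beta<\alpha+1$ such that, in each member of $\mathcal{G}$, every ball of radius $r\geq 1$ has between $ar^{\alpha}$ and $a'r^{\beta}$ vertices.
\end{enumerate}
Then for each $K\geq 1$ there exists $c$ such that, for every graph $H$, every member of $\mathcal{G}$ with no $K$-fat $H$ minor is $c$-quasi-isometric to an $H$-minor-free graph.
\end{theorem}

In both theorems the target graph is itself a $K$-fat minor of $G$, and is chosen without reference to $H$. So any set of graphs can be excluded at once. For instance, a finite doubling graph with no $K$-fat $K_5$ or $K_{3,3}$ minor is $O_\lambda(K)$-quasi-isometric to a planar graph, which is the coarse Kuratowski conjecture of~\cite{GP} for doubling graphs. The same holds with the planar graphs replaced by any minor-closed class. Together with Theorem~\ref{distel}, this adds a characterisation by obstructions to the two mentioned above.

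\begin{corollary}\label{twCor}
Let $G$ be a finite $\lambda$-doubling graph whose $K$-fat minors all have treewidth at most $k$. Then $V(G)$ can be partitioned into sets of weak diameter $O_\lambda((k+1)K^2)$ such that the quotient graph has treewidth at most $k$.
\end{corollary}

By the grid theorem~\cite{RS5}, the hypothesis holds for some $k=k(n)$ whenever the $n\times n$ grid is not a $K$-fat minor of $G$. The proof of Theorem~\ref{doublingMain} is also algorithmic. Combined with minor testing~\cite{RS13}, it gives for fixed $\lambda$ and $H$ a polynomial-time algorithm that finds either a $K$-fat model of $H$ or a $CK$-quasi-isometry to an $H$-minor-free graph.

Nguyen, Scott, and Seymour~\cite{NSSadd} asked when the multiplicative error in a quasi-isometry can be removed. For doubling graphs, we show that it can be made arbitrarily small.

\begin{theorem}\label{epsMain}
For each $\lambda$, each $\varepsilon\in(0,1]$ and each finite graph $H$, there exists $C$ with the following property. If $G$ is a connected $\lambda$-doubling graph with no $K$-fat $H$ minor, then there is an $H$-minor-free graph $G'$ and a map $\phi:V(G)\to V(G')$ such that
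\[|\dist_{G'}(\phi(u),\phi(v))-\dist_G(u,v)|\leq \varepsilon\dist_G(u,v)+CK\quad\text{for all }u,v\in V(G),\]
and every vertex of $G'$ is within distance $CK$ of the image of $\phi$.
\end{theorem}

Theorems~\ref{doublingMain} and~\ref{growthMain} follow from a single structural result (Theorem~\ref{skeletonExists}), which is motivated in Section~\ref{SecSkeletons}. That result fails at quadratic growth (Proposition~\ref{comb}). We do not settle the fat minor conjecture for all graphs of polynomial growth, nor the coarse Kuratowski conjecture for all graphs.

\section{Preliminaries}

Graphs are simple and may be infinite. The parameters $K$, $R$, $\lambda$ and $\mu$ are positive integers. Distances and balls are taken in $G$ unless another graph is named. The \defn{weak diameter} of a set or subgraph is the supremum of the distances in $G$ between its vertices. A \defn{geodesic} is a finite path that is a shortest path between its ends.

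A set of vertices is \defn{$R$-separated} if its members are pairwise at distance greater than $R$. If $X$ is a maximal $R$-separated set, then every vertex is within distance $R$ of $X$. The \defn{packing number} $p_G(R)$ is the supremum of the sizes of $R$-separated sets contained in a ball of radius $20R$.

\begin{lemma}\label{minorsOfFat}
Every minor of a $K$-fat minor of $G$ is a $K$-fat minor of $G$.
\end{lemma}

\begin{proof}
Take a $K$-fat model of $S$ in $G$, and let $H$ be a minor of $S$. So there are disjoint connected sets $U_x\subseteq V(S)$ for $x\in V(H)$, and for each $xy\in E(H)$ there is an edge $e(xy)$ of $S$ between $U_x$ and $U_y$. Let the branch set of $x$ be the union of the $V_s$ with $s\in U_x$ and the $P_e$ with $e\in E(S[U_x])$. Let the branch path of $xy$ be $P_{e(xy)}$.

Each member of the old model is used at most once. If $V_s$ and $P_e$ are both used and $s$ is an end of $e$, then either they lie in the same new branch set, or they lie in a new branch set and an incident new branch path. So the new model is $K$-fat.
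\end{proof}

\section{Skeletons}\label{SecSkeletons}

By Lemma~\ref{minorsOfFat}, the fat minor conjecture holds, for all $H$ at once, for any graph that is quasi-isometric to one of its own fat minors. We look for such a minor whose model is spread throughout the graph.

A \defn{$(K,c)$-skeleton} of $G$ is a graph $S$, together with a $K$-fat model of $S$ in $G$ and a $c$-quasi-isometry $\phi$ from $G$ to $S$, such that each branch set has weak diameter at most $c$, and each $v\in V(G)$ is within distance $c$ of $V_{\phi(v)}$.

Even trees need not have skeletons. Distel~\cite{Distel} observed that binary trees obstruct connected partitions in which nearby parts are adjacent. For skeletons, a much thinner tree is already an obstruction. For $K\geq 2$, the \defn{$K$-comb} is obtained from a two-way infinite path (the \defn{spine}) by attaching a one-way infinite path (a \defn{tooth}) at every $(K-1)$-th vertex.

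\begin{proposition}\label{comb}
Let $K\geq 2$, and let $G$ be the $K$-comb. Then $G$ has quadratic growth and $p_G(R)=O(R/K+1)$, but $G$ has no $(K,c)$-skeleton for any $c$.
\end{proposition}

\begin{proof}
The growth is clearly quadratic. A ball of radius $20R$ meets at most $40R/(K-1)+1$ teeth. It contains at most $40$ members of an $R$-separated set on each tooth, and at most $40$ on the spine. This gives the bound on $p_G(R)$.

Suppose that $S$ is a $(K,c)$-skeleton, and let $U$ be the union of its model. Since $S$ is connected, so is $U$. Every vertex of $G$ is within distance $c$ of $U$, so $U$ contains a vertex off the spine in every tooth. As $G$ is a tree, $U$ contains the spine and the first edge of each tooth. Hence each vertex of degree $3$ in $G$ has degree $3$ in $U$. Internal vertices of branch paths have degree $2$ in $U$, so each such vertex lies in a branch set. Consecutive vertices of degree $3$ are at distance less than $K$, so they all lie in the same branch set. This branch set has infinite weak diameter, a contradiction.
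\end{proof}

The main technical result of this paper is that packing numbers smaller than those of the comb, at a single scale, force a skeleton.

\begin{theorem}\label{skeletonExists}
There is a function $f$ such that every graph $G$ with $p_G(R)\leq\lambda$ and $R\geq 200\lambda K$ has a $(K,f(\lambda)R)$-skeleton.
\end{theorem}

By Proposition~\ref{comb}, the factor $200$ cannot be replaced by an arbitrarily small positive constant.

\begin{proof}[Proof of Theorems~\ref{doublingMain} and~\ref{growthMain} and Corollary~\ref{twCor}, assuming Theorem~\ref{skeletonExists}]
By Lemma~\ref{minorsOfFat}, for the two theorems it suffices to find a skeleton with the required constant.

Let $G$ be $\lambda$-doubling, and let $R:=200\lambda^6K$. A ball of radius $20R$ is covered by $\lambda^6$ balls of radius $20R/64<R/2$, so $p_G(R)\leq\lambda^6$. Theorem~\ref{skeletonExists} gives a $(K,CK)$-skeleton, where $C:=200\lambda^6f(\lambda^6)$. This proves Theorem~\ref{doublingMain}. Applying Theorem~\ref{distel} to this skeleton proves Corollary~\ref{twCor}.

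Now let $G\in\mathcal{G}$, and let $Y$ be an $R$-separated subset of a ball of radius $20R$, with $|Y|\geq 2$. The balls of radius $R/2$ around the members of $Y$ are disjoint and lie in a ball of radius $21R$. Each has at least $R/2$ vertices. In the first case of Theorem~\ref{growthMain}, this gives $|Y|\leq 2b(r)/R$ when $R=\lfloor r/21\rfloor$. In the second case, it gives $|Y|=O(R^{\beta-\alpha})$. In either case, there exist $R$ and $\lambda$, depending only on $\mathcal{G}$ and $K$, with $p_G(R)\leq\lambda$ and $R\geq 200\lambda K$. So Theorem~\ref{skeletonExists} applies.
\end{proof}

It remains to prove Theorems~\ref{skeletonExists} and~\ref{epsMain}.

\section{Proof Explanation}

Fix a maximal $R$-separated set $X$. Joining nearby members of $X$ by geodesics gives a subgraph that captures the large-scale geometry of $G$. However, the geodesics may cross or run beside each other, so this subgraph is not a fat model.

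We instead build a subgraph from two kinds of pieces. The `spans' are geodesics that stay far from each other. The `seeds' have $O(K)$ edges, and they attach each span to what was built before it. All the unwanted closeness is then caused by seeds. We remove it by repeatedly joining nearby seeds into `clusters', which become the branch sets.

The danger is that the merging never stops. A path added in one merge may come close to another cluster and cause a further merge. The counterexample to the coarse Menger conjecture~\cite{NSSmenger} exploits such a cascade, and Divoux, Nguyen, Scott, and Seymour~\cite{DNSS} control similar cascades by excluding binary trees. We control them by counting. A cluster made from $m$ seeds has only $O(mK)$ edges. So if each ball of radius $R$ meets far fewer than $R/K$ seeds, then no cluster grows to diameter $R$.

To match the comb, we may therefore use only $O(\lambda)$ seeds per ball. Using every geodesic between nearby members of $X$ is too expensive. There can be about $\lambda^2$ of them in a ball, and each may meet many others.

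Our solution adapts the greedy spanner of Alth\"ofer, Das, Dobkin, Joseph, and Soares~\cite{Spanner}, in which an edge is added only if it creates no short cycle. Each vertex that we have used has an `owner' in $X$, and an auxiliary graph $\Gamma$ on $X$ records which owners have been linked. Suppose that $x,y\in X$ are close in $G$ but far apart in $\Gamma$. We walk from $x$ towards $y$ until we approach a vertex whose owner is far from $x$ in $\Gamma$, and we add only the last stretch of this walk. This costs one span, two seeds and one edge of $\Gamma$. Since $\Gamma$ has no cycle of length at most $\lambda$, its restriction to any ball of radius $20R$ is a forest. This gives the linear count.

Each new link depends on older links, so we must also bound the depth of this dependence. For this we use the standard device of colouring $X$ and treating each well-separated colour class in parallel. See Korhonen~\cite{Korhonen} for a use of this device in finding induced grid minors.

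For Theorem~\ref{epsMain}, the doubling condition lets us afford many more seeds. We then keep every geodesic, and reroute it along older ones at a small additive cost.

\section{Proof}

A \defn{$K$-web} in $G$ consists of:
\begin{enumerate}
\item a family of connected subgraphs, called \defn{seeds}, each with at most $10K+1$ edges, and
\item a family of pairwise disjoint geodesics, called \defn{spans}, any two of which are at distance greater than $10K$ or are subpaths of a common geodesic.
\end{enumerate}
The \defn{union} of the web is the union of all its seeds and spans. Our first lemma turns a web with few seeds into a fat model.

\begin{lemma}\label{webToModel}
Let $J$ be the union of a $K$-web in $G$ such that every ball of radius $42K\mu$ meets at most $\mu$ seeds. Then there is a graph $S$, disjoint connected subgraphs $Z_s$ for $s\in V(S)$ (the \defn{clusters}), and paths $Q_e$ for $e\in E(S)$, with the following properties.
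\begin{enumerate}[label=(\alph*)]
\item Each cluster has at most $21K\mu$ edges and contains a seed, and each seed lies in a cluster.
\item Each $Q_{st}$ is a subpath of a span and has length greater than $8K$. One of its ends is within distance $K$ of $Z_s$, and the other is within distance $K$ of $Z_t$.
\item If $J$ has a path of length $n$ from $Z_s$ to $Z_t$, then $S$ has a walk from $s$ to $t$ such that the paths $Q_e$ of its edges have total length at most $n$.
\item $S$ has a $K$-fat model in which $V_s$ contains $Z_s$ and lies within distance $2K$ of $Z_s$, and $P_e$ is obtained from $Q_e$ by removing $K$ edges at each end.
\item If an internal vertex $v$ of $Q_e$ is within distance $K$ of $V_s$, then $s$ is an end of $e$, and $v$ is within distance $2K$ of the corresponding end of $Q_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct the clusters. Initially, each seed forms a cluster on its own. In each round, choose a maximal matching among the pairs of clusters at distance at most $10K$. Replace each matched pair by its union, together with a path of length at most $10K$ between its two members. A cluster formed from $m$ seeds is connected and has at most $m(20K+1)\leq 21Km$ edges.

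\begin{claim}\label{claimMerge}
Every cluster is formed from at most $\mu$ seeds. After $\mu-1$ rounds, the clusters are pairwise at distance greater than $10K$.
\end{claim}

\begin{proof}
Consider a merge of two clusters, each formed from at most $\mu$ seeds. The result has at most $42K\mu$ edges, so it lies in a ball of radius $42K\mu$. Hence it too is formed from at most $\mu$ seeds. The first statement follows by induction.

Next, suppose that two clusters are merged in round $i\geq 2$. One of them was created in round $i-1$, since otherwise the matching in round $i-1$ was not maximal. By induction, a cluster created in round $i$ is formed from at least $i+1$ seeds. So there is no merge in round $\mu$, which gives the second statement.
\end{proof}

Let $(Z_s:s\in V(S))$ be the final clusters. Then (a) holds. Say that a vertex has \defn{mark} $s$ if it is within distance $K$ of $Z_s$. By Claim~\ref{claimMerge}, each vertex has at most one mark, and vertices with different marks are at distance greater than $8K$.

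A \defn{strand} is a subpath of a span whose ends have different marks and whose internal vertices are unmarked. Join $s$ and $t$ in $S$ if there is a strand whose ends have marks $s$ and $t$, and let $Q_{st}$ be a shortest such strand. Then (b) holds.

For (c), consider a path in $J$ from $Z_s$ to $Z_t$, and two consecutive marked vertices on it with different marks. The subpath between them has length at least $2$, and none of its internal vertices lies in a seed. So each of its edges lies in a span. Since the spans are disjoint, this subpath is a strand. These strands are edge-disjoint, and in order they give the required walk.

We now build the model. Let $a$ be an end of some $Q_e$, with mark $s$. The \defn{foot} of $Q_e$ at $a$ is the union of a shortest path from $a$ to $Z_s$ and the first $K$ edges of $Q_e$ starting from $a$. It lies within distance $K$ of $a$. Let $V_s$ be the union of $Z_s$ and all feet at ends with mark $s$, and define $P_e$ as in (d).

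To prove (e), let $v$ be an internal vertex of $Q_e$ within distance $K$ of $V_s$. Since $v$ is unmarked, it is within distance $K$ of a foot at some vertex $a'$ with mark $s$. So $\dist(v,a')\leq 2K$. As $a'$ lies in a span, $a'$ and $Q_e$ lie on a common geodesic. Since $a'$ is marked, it is not an internal vertex of $Q_e$. Hence some end $a$ of $Q_e$ lies between $v$ and $a'$ on this geodesic, possibly with $a=a'$. Then $\dist(a,a')\leq 2K$, so $a$ has mark $s$. Also $\dist(v,a)\leq 2K$. This proves (e).

It remains to check that the model is $K$-fat. Each $V_s$ is connected and lies within distance $2K$ of $Z_s$. So distinct branch sets are at distance greater than $6K$. Two distinct strands either are at distance greater than $10K$, or lie on a common geodesic and share at most an end. So distinct branch paths are at distance at least $2K$. By (e), $P_e$ is at distance greater than $K$ from $V_s$ unless $s$ is an end of $e$. Finally, an internal vertex of $P_e$ is unmarked, lies in no other strand, and is not among the first or last $K+1$ vertices of $Q_e$. So it lies in no branch set. This proves (d).
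\end{proof}

We can now prove the main technical result.

\begin{proof}[Proof of Theorem~\ref{skeletonExists}]
A disjoint union of skeletons of the components of $G$ is a skeleton of $G$. So we may assume that $G$ is connected. Let $d:=10K$, and note that $2d\leq R$. Let $X$ be a maximal $R$-separated set. Every ball of radius $20R$ contains at most $\lambda$ vertices of $X$.

Suppose that $x,y\in X$ and $\dist(x,y)\leq 10\lambda R$. Take every $R$-th vertex of a geodesic from $x$ to $y$, and replace it by a nearest vertex of $X$. Allowing repetitions, this gives a sequence $x=x_0,x_1,\dots,x_{10\lambda}=y$ in $X$ whose consecutive terms are at distance at most $3R$. So for each $x$ there are at most $\lambda^{10\lambda}$ such vertices $y$, including $x$ itself. Hence we can colour $X$ with $\lambda^{10\lambda}$ colours so that distinct vertices of the same colour are at distance greater than $10\lambda R$.

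We maintain a family of seeds and spans with union $J$, a graph $\Gamma$ with vertex set $X$, and an \defn{owner} $o(v)\in X$ for each $v\in V(J)$. Initially, the seeds are the single vertices of $X$, there are no spans, $\Gamma$ has no edges, and $o(x)=x$ for each $x\in X$. Owners never change once assigned.

Call $x\in X$ \defn{active} if some $y\in X$ satisfies $\dist_G(x,y)\leq 3R$ and $\dist_\Gamma(x,y)>\lambda$. A \defn{step} at an active vertex $x$ is as follows. Choose such a vertex $y$, and a geodesic $q_0,\dots,q_n$ from $x$ to $y$. Call $v\in V(J)$ \defn{good} if $\dist_\Gamma(x,o(v))\leq\lambda$, and \defn{bad} otherwise. So $x$ is good and $y$ is bad.

Let $j$ be the least index such that $q_j$ is within distance $d$ of a bad vertex, say $v$. Let $i\leq j$ be the greatest index such that $q_i$ is within distance $d$ of a good vertex, say $u$. Then
\begin{equation}\label{eqFar}
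\dist_G(q_h,V(J))>d\quad\text{whenever }i<h<j.
\end{equation}
Let $A$ be a shortest path from $u$ to $q_i$, and let $B$ be a shortest path from $q_j$ to $v$.
\begin{itemize}
\item If $j\geq i+2$, add the span $q_{i+1},\dots,q_{j-1}$. Also add two seeds: $A$ together with the edge $q_iq_{i+1}$, and $B$ together with the edge $q_{j-1}q_j$.
\item If $j\leq i+1$, add two seeds: $A$ together with the path $q_i,\dots,q_j$, and $B$.
\end{itemize}
In both cases, give the owner $x$ to each vertex that is new to $J$, and add the edge $x\,o(v)$ to $\Gamma$. This completes the step. The added pieces form a walk from $u$ to $v$ of length at most $3R+2d\leq 4R$, and they lie within distance $4R$ of $x$.

We treat the colours one at a time, and spend $\lambda$ rounds on each. In a round, we perform one step at every active vertex of the current colour. All of these steps are computed from the state at the start of the round. They add pieces at distance greater than $2R$ from each other, so the owners are well defined.

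\begin{claim}\label{claimInvariants}
After each round:
\begin{enumerate}[label=(\roman*)]
\item each vertex of $J$ is within distance $4R$ of its owner, and adjacent vertices of $\Gamma$ are at distance at most $8R$ in $G$,
\item distinct steps have added distinct edges to $\Gamma$, and $\Gamma$ has no cycle of length at most $\lambda$, and
\item the seeds and spans form a $K$-web.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on the number of rounds. In a step at $x$, each new vertex is within distance $4R$ of $x$. Also $\dist_G(x,v)\leq 4R$ and $\dist_G(v,o(v))\leq 4R$. This gives (i).

The ends of the new edge $x\,o(v)$ were at distance greater than $\lambda$ in $\Gamma$, since $v$ is bad. So this edge is not an old edge. By (i), it is not added by another step in the same round. Suppose that the round creates a cycle of length at most $\lambda$. This cycle cannot contain just one new edge. So it contains two distinct vertices of the current colour. By (i), they are at distance at most $8\lambda R$ in $G$, which contradicts the choice of colouring. This gives (ii).

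Each seed is connected and has at most $d+1$ edges. By \eqref{eqFar}, a new span is at distance greater than $d$ from every older span. Spans added in the same round are at distance greater than $2R$. This gives (iii).
\end{proof}

Each step at $x$ gives $x$ a new neighbour in $\Gamma$, at distance at most $8R$ in $G$. There are fewer than $\lambda$ candidates for such a neighbour. So $x$ is inactive after the rounds of its colour, and it stays inactive because $\Gamma$ only gains edges.

We next bound distances in $J$. There are $T:=\lambda^{10\lambda+1}$ rounds in total. Let $\ell:=4R(\lambda+3)^T$.

\begin{claim}\label{claimStretch}
At the end of the construction, each vertex of $J$ is within distance $\ell$ of its owner in $J$. Moreover, $\dist_J(x,y)\leq\lambda\ell$ for all $x,y\in X$ with $\dist_G(x,y)\leq 3R$.
\end{claim}

\begin{proof}
Let $\ell_r:=4R(\lambda+3)^r$. We show that after $r$ rounds, each vertex of $J$ is within distance $\ell_r$ of its owner in $J$, and adjacent vertices of $\Gamma$ are within distance $\ell_r$ in $J$. This is clear for $r=0$.

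Consider a step at $x$ in round $r+1$. Since $u$ is good, $\dist_J(u,x)\leq(\lambda+1)\ell_r$. So every vertex of the added walk, including $v$, is within distance $(\lambda+1)\ell_r+4R$ of $x$ in the new graph $J$. Hence
\[\dist_J(x,o(v))\leq(\lambda+2)\ell_r+4R\leq\ell_{r+1}.\]
This completes the induction, and gives the first statement. The second follows because no vertex is active at the end.
\end{proof}

We now come to the count for which $\Gamma$ was designed.

\begin{claim}\label{claimCount}
Every ball of radius $R$ meets at most $3\lambda$ seeds.
\end{claim}

\begin{proof}
Let $z$ be the centre of the ball. The ball contains at most $\lambda$ of the initial seeds. If it meets a seed added by a step at $x$, then $\dist_G(x,z)\leq 5R$. By Claim~\ref{claimInvariants}(i), both ends of the edge added to $\Gamma$ in that step are within distance $13R$ of $z$. At most $\lambda$ vertices of $X$ are this close to $z$. By Claim~\ref{claimInvariants}(ii), they induce a forest in $\Gamma$. So there are fewer than $\lambda$ such steps, and each adds two seeds.
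\end{proof}

Let $\mu:=3\lambda$. Since $42K\mu=126\lambda K\leq R$, we can apply Lemma~\ref{webToModel}. It gives a $K$-fat model of a graph $S$. The clusters have weak diameter at most $R$, so the branch sets have weak diameter at most $2R$. For each $v\in V(G)$, let $x(v)$ be a nearest vertex of $X$, and let $\phi(v)$ be the index of the cluster containing $x(v)$. So $v$ is within distance $R$ of $V_{\phi(v)}$.

If $uv\in E(G)$, then $\dist_G(x(u),x(v))\leq 2R+1\leq 3R$. By Claim~\ref{claimStretch} and Lemma~\ref{webToModel}(c), we have $\dist_S(\phi(u),\phi(v))\leq\lambda\ell$. Hence, for all $u,v\in V(G)$,
\[\dist_S(\phi(u),\phi(v))\leq\lambda\ell\dist_G(u,v).\]
Each span has length at most $3R$. So by Lemma~\ref{webToModel}(b), clusters that are adjacent in $S$ are at distance at most $3R+2K\leq 4R$. Hence
\[\dist_G(u,v)\leq 5R\dist_S(\phi(u),\phi(v))+3R.\]
Finally, each cluster contains a vertex of $J$. By Claim~\ref{claimStretch} and Lemma~\ref{webToModel}(c), each vertex of $S$ is within distance $\ell$ of $\phi(X)$. Thus $S$ is a $(K,\lambda\ell+5R)$-skeleton. The theorem holds with $f(\lambda):=4\lambda(\lambda+3)^T+5$.
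\end{proof}

We finish by applying Lemma~\ref{webToModel} to a web that nearly preserves distances.

\begin{proof}[Proof of Theorem~\ref{epsMain}]
Let $h:=|V(H)|$, $K_1:=(h+1)K$, $d:=10K_1$ and $m:=\lceil 3/\varepsilon\rceil\geq 3$. We first fix the constants.

For an integer $R\geq 200K_1$, let $X$ be a maximal $R$-separated set. Let $\mathcal{Q}$ contain one geodesic between each pair of distinct vertices of $X$ at distance at most $(m+2)R$. Since $G$ is $\lambda$-doubling, there is an integer $N$, depending only on $\lambda$ and $m$, such that each ball of radius $(m+3)R$ contains at most $N$ vertices of $X$ and meets at most $N$ members of $\mathcal{Q}$. Define
\[\eta_0:=0,\qquad \eta_t:=N(\eta_{t-1}+4d),\qquad \mu:=N+2N^2,\qquad D:=21K_1\mu+2K_1.\]
As $N$ does not depend on $R$, we may now set
\[R:=\max\{200K_1,\ \eta_N,\ 2m\mu D\}.\]
So $R/K$ depends only on $\lambda$, $\varepsilon$ and $h$.

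Each member of $\mathcal{Q}$ is within distance $d$ of fewer than $N$ others. Colour $\mathcal{Q}$ with $1,\dots,N$ so that distinct members of the same colour are at distance greater than $d$.

Start with the vertices of $X$ as seeds, and treat the colours in increasing order. For each $Q\in\mathcal{Q}$ we define some spans contained in $Q$, and write $Q^*$ for their union. Let $Q=q_0,\dots,q_n$, and scan $Q$ from its start. Let $q_i$ be the first unscanned vertex that is within distance $d$ of $P^*$ for some $P\in\mathcal{Q}$ of an earlier colour. Let $q_j$ be the last vertex of $Q$ within distance $d$ of this same $P^*$. Discard the interval $q_i,\dots,q_j$, and add two seeds:
\begin{itemize}
\item a shortest path from $q_i$ to $P^*$, together with the edge $q_{i-1}q_i$ if $i>0$, and
\item a shortest path from $q_j$ to $P^*$, together with the edge $q_jq_{j+1}$ if $j<n$.
\end{itemize}
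Resume the scan after $q_j$. When no further such $q_i$ exists, let the spans of $Q$ be the components of the part of $Q$ that was not discarded.

Each $P$ is used at most once in this scan, so fewer than $N$ intervals are discarded from $Q$. Spans of distinct members of $\mathcal{Q}$ are at distance greater than $d$. So we obtain a $K_1$-web. Let $J$ be its union. The seeds added for $Q$ lie within distance $d\leq R$ of $Q$. Hence each ball of radius $R$ meets at most $N+2N^2=\mu$ seeds.

\begin{claim}\label{claimNearGeodesic}
Let $Q\in\mathcal{Q}$ have colour $t$, and let each of $a,b$ be an end of $Q$ or a vertex of $Q^*$. Then $\dist_J(a,b)\leq\dist_G(a,b)+\eta_t$.
\end{claim}

\begin{proof}
We use induction on $t$. Follow $Q$ from $a$ to $b$. The only edges of $Q$ that can be missing from $J$ lie inside discarded intervals, and neither $a$ nor $b$ is an internal vertex of such an interval.

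Consider a discarded interval $q_i,\dots,q_j$. Its two seeds join $q_i$ and $q_j$ to vertices $u$ and $v$ of some $P^*$, by paths of length at most $d$. So $\dist_G(u,v)\leq j-i+2d$. By induction, $\dist_J(q_i,q_j)\leq j-i+4d+\eta_{t-1}$. There are fewer than $N$ discarded intervals, so the claim follows.
\end{proof}

Since $42K_1\mu\leq R$, we can apply Lemma~\ref{webToModel} with $K_1$ in place of $K$. Let $G'$ be obtained from $S$ by replacing each edge $e$ by a path of the same length as $Q_e$. As before, let $x(v)$ be a nearest vertex of $X$ to $v$, and let $\phi(v)$ be the index of the cluster containing $x(v)$.

\begin{claim}\label{claimDistances}
For all $u,v\in V(G)$, we have $|\dist_{G'}(\phi(u),\phi(v))-\dist_G(u,v)|\leq\varepsilon\dist_G(u,v)+3R$.
\end{claim}

\begin{proof}
Let $n:=\dist_G(u,v)$ and $n':=\dist_{G'}(\phi(u),\phi(v))$. Split a geodesic from $u$ to $v$ into $\lceil n/(mR)\rceil$ pieces of length at most $mR$. If a piece has ends $a$ and $b$, then $x(a)$ and $x(b)$ are equal or are the ends of a member of $\mathcal{Q}$. By Claim~\ref{claimNearGeodesic} and since $\eta_N\leq R$, we have $\dist_J(x(a),x(b))\leq\dist_G(a,b)+3R$. By Lemma~\ref{webToModel}(c),
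\[n'\leq(1+3/m)n+3R.\]

For the other direction, let $s_0,\dots,s_p$ be the vertices of $S$ on a shortest path in $G'$ from $\phi(u)$ to $\phi(v)$. By Lemma~\ref{webToModel}(a) and (b), if $i\leq j$, $a\in V(Z_{s_i})$ and $b\in V(Z_{s_j})$, then
\begin{equation}\label{eqLift}
\dist_G(a,b)\leq\dist_{G'}(s_i,s_j)+(j-i+1)D.
\end{equation}
Any $\mu+1$ distinct clusters contain $\mu+1$ distinct seeds, so they do not all lie in one ball of radius $R$. Hence \eqref{eqLift} gives $\dist_{G'}(s_i,s_{i+\mu})>R-(\mu+1)D\geq R/2$ whenever $i+\mu\leq p$. It follows that $p+1\leq\mu(2n'/R+1)$. Using \eqref{eqLift} again,
\[n\leq 2R+n'+\mu(2n'/R+1)D\leq(1+1/m)n'+3R.\]
Thus $n'\geq(1-1/m)n-3R$. Since $3/m\leq\varepsilon$, the claim follows.
\end{proof}

Each seed contains a vertex of $X$ or a vertex of a span. By Claim~\ref{claimNearGeodesic} and Lemma~\ref{webToModel}(c), every vertex of $S$ is within distance $(m+3)R$ of $\phi(X)$ in $G'$. So every vertex of $G'$ is within distance $(2m+5)R$ of the image of $\phi$. It remains to exclude $H$.

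\begin{claim}\label{claimNoMinor}
$H$ is not a minor of $G'$.
\end{claim}

\begin{proof}
Let $S_h$ be obtained from $S$ by subdividing each edge exactly $h$ times. Suppose that $H$ is a minor of $G'$, and fix disjoint connected sets in $G'$ representing the vertices of $H$. A subdivision vertex that is not itself one of these sets can be contracted into a suitable neighbour without destroying the minor. At most $h$ subdivision vertices remain on each edge of $S$. So $H$ is a minor of $S_h$. By Lemma~\ref{minorsOfFat}, we obtain a contradiction by showing that $S_h$ is a $K$-fat minor of $G$.

Start with the $K_1$-fat model of $S$. For each edge $e$, the vertices of $Q_e$ at distance greater than $2K_1$ from both of its ends form a subpath of $P_e$, of length at least $4K_1-1\geq(2h-1)K$. Within this subpath, choose $h$ subpaths of length $K$, with consecutive ones at distance $K$. Make them new branch sets. They divide $P_e$ into $h+1$ new branch paths.

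Since $P_e$ is a geodesic, any two of these pieces that are not consecutive are at distance at least $K$. Pieces of distinct paths $P_e$ are at distance at least $K_1$. By Lemma~\ref{webToModel}(e), a piece is within distance $K_1$ of an old branch set $V_s$ only if it is the new branch path that ends in $V_s$. So this is a $K$-fat model of $S_h$.
\end{proof}

The theorem holds with $C:=(2m+5)R/K$, which depends only on $\lambda$, $\varepsilon$ and $H$.
\end{proof}

\end{document}
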